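\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\bP}{\mathbf P}
\newcommand{\vac}{|\emptyset\rangle}
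\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Heis}{Heis}

\title[Morava $E$-theoretical quantum groups and Lusztig's characters]
{Steinberg factorization for Morava $E$-theoretical quantum groups,
and Lusztig's characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove a Steinberg-type factorization for the
irreducible modules of the Morava $E$-theoretical quantum groups of Yang and
Zhao, valid at every torsion parameter. It decides their conjecture that these
modules realize Lusztig's characters $E^n_w$: the conjecture holds only in type
$A$ with $n=1$. We then realize $E^n_w$ for all $n$, all dominant weights and
all simply-laced types, in Morava $E$-theory of height three, by means of a
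Heisenberg group. Finally, we show that for $n\geq 2$ and any root system, no
abelian monoidal category over an algebraically closed field has exactly the
$E^n_\lambda$ as its simple characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lusztig \cite{Lu15} attached to a dominant weight $\lambda$ a sequence of
characters $E^0_\lambda,E^1_\lambda,E^2_\lambda,\dots$. The first is Weyl's, the
second belongs to the quantum group at a $p$th root of unity, and for large $p$
the limit belongs to the algebraic group in characteristic $p$. Each step
introduces one more Frobenius twist. Soergel and Lusztig proposed that the
intermediate terms might come from higher analogues of the quantum group; see
the introduction of \cite{An}, where candidate algebras are built for
$\mathfrak{sl}_2$.

Yang and Zhao \cite{YZ21} proposed candidates in all simply-laced types, using
the Morava $E$-theory of Nakajima quiver varieties. They stated a Steinberg
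tensor product theorem for parameters of a special shape, and conjectured that
every $E^n_w$ is the character of one of their irreducible modules. More
recently \cite{YZ26}, they constructed a Frobenius homomorphism for weights
divisible by $p^r$, which uses the projective framing group and lowers the
height by $2r$. The meaning of $E^n_w$ for general, or \emph{mixed}, weights is
left open there. In the present paper we determine the irreducible modules at
all parameters, decide the conjecture, treat the mixed weights, and show that
the $E^n_\lambda$ are not the simple characters of any Hopf algebra.

\subsection{Overview}\label{sec:overview}
Throughout, $p$ is an odd prime and $\fg$ is a simple Lie algebra, of type $ADE$
except in Theorem~\ref{T4}. Let $X$ be the weight lattice, $X^+=\N^I$ the set
of dominant weights, and $\alpha_i,\omega_i$ the simple roots and fundamental
weights. A dominant weight is \emph{reduced} if its coordinates are less than
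$p$. Write $\chi(\lambda)$ for the Weyl character. For $\xi\in\Z[X]$, let
$\xi^{\langle d\rangle}$ be obtained by multiplying all weights by $d$, and put
$\xi^{[j]}=\xi^{\langle p^j\rangle}$. Inequalities between characters are
coefficientwise.

Let $W$ be an $I$-graded vector space of dimension $w\in X^+$. A
\emph{parameter} is a homomorphism
\[
\gamma=(\gamma_W,q):\Gamma\longrightarrow \GL_w\times\C^*
\]
from a finite group, together with a central subgroup $C\subset\ker q$, such
that $\Gamma/C$ is an abelian $p$-group and the group $\langle q\rangle$ acts
freely on $\Irr\Gamma$ by tensor product. In \S\ref{sec:def} we attach to it
an algebra $U_w(\gamma)$, defined in Morava $E$-theory, and an irreducible
module $L_w(\gamma)$. The case $\Gamma=\Lambda_n:=(\Z/p)^n$, $C=1$, in height
$n$, is that of \cite{YZ21}; the freeness condition is then automatic.

Let $\ell$ be the order of $q$ and $\epsilon$ a primitive $\ell$th root of
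unity. For an orbit $O=\{\rho\otimes q^s\}_{s\in\Z/\ell}$ in $\Irr\Gamma$, put
$d_O=\dim\rho$ and
\[
w_{O,i,s}=\dim\Hom_\Gamma(\rho\otimes q^s,W_i),\qquad
m_{O,i}=\min_s w_{O,i,s},\qquad
P^0_{O,i}(u)=\prod_s(1-\epsilon^su)^{w_{O,i,s}-m_{O,i}}.
\]
Let $L_\epsilon(\bP)$ be the simple module of the restricted quantum loop
algebra $U_\epsilon(L\fg)$ with Drinfeld polynomials $\bP$. Let $\overline L(m)$
be the simple $\fg$-module of highest weight $m$, viewed as an evaluation
module, and let $\Fr$ be Lusztig's quantum Frobenius.

\begin{thm}[Theorem \ref{thm:steinberg}]\label{T1}
For every $w$ and every parameter $\gamma$,
\[
L_w(\gamma)\cong\mathop{\boxtimes}_O
\big(L_\epsilon(\bP^0_O)\otimes\Fr^*\overline L(m_O)\big),\qquad
\ch L_w(\gamma)=\prod_O\big(\ch L_\epsilon(\bP_O^0)\cdot
\chi(m_O)^{\langle\ell\rangle}\big)^{\langle d_O\rangle}.
\]
\end{thm}

For $\Gamma=\Lambda_n$ nothing is assumed about the shape of $\gamma$. The
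formula shows that raising the height produces more tensor factors, but no
further twists. It therefore also corrects \cite[Theorem 10.5]{YZ21}, which
cannot hold as stated for $n\geq2$. For example, if $\fg=\mathfrak{sl}_2$,
$q\neq 1$, and $W$ is the regular representation of $\Lambda_2$, the irreducible
module has dimension $2^p$, whereas that theorem gives $2$; see
Corollary~\ref{cor:power}. The proof of Theorem~\ref{T1} uses localization, as
in \cite{CG,Nak01} and \cite[\S10.1]{YZ21}, to reduce to the factorization
theorem of Chari and Pressley \cite{CP97}.

\subsection{Lusztig's character formulas}
Let $\zeta$ be a primitive $p$th root of unity, and $L_\zeta(\lambda)$ the simple
module of Lusztig's quantum group $U_\zeta(\fg)$. Put
$E^1_\lambda=\ch L_\zeta(\lambda)$. For
$\lambda=\sum_{j<n}p^j\lambda_j+p^n\lambda'$ with all $\lambda_j$ reduced, put
\begin{equation}\label{eq:En}
E^n_\lambda=E^1_{\lambda_0}(E^1_{\lambda_1})^{[1]}\cdots
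(E^1_{\lambda_{n-1}})^{[n-1]}\,\chi(\lambda')^{[n]}.
\end{equation}
For $n=1$ this is Lusztig's tensor product theorem \cite[7.4]{Lu89}. We take
\eqref{eq:En}, which is the description used in \cite{YZ21}, as the definition.
By \cite[\S6]{Lu15} it agrees with the definition by Kazhdan--Lusztig
polynomials when $p$ is not very small.

Say that $w$ is \emph{attained at level $n$} if $\ch L_w(\gamma)=E^n_w$ for some
$\gamma$ with $\Gamma=\Lambda_n$, $C=1$. Conjecture 11.4 of \cite{YZ21} asserts
that every $w$ is attained. Conjecture 11.3 there asserts that every reduced $w$
is attained at level $1$ by a parameter of prescribed form, with $q\neq1$.

\begin{thm}[\S\S\ref{sec:bound}--\ref{sec:DE}]\label{T2}
Let $n\geq1$.
\begin{enumerate}
\item For every $\gamma$ with $\Gamma=\Lambda_n$ we have
$\ch L_w(\gamma)\geq E^1_w\geq E^n_w$.
\item In type $A$, the weight $w$ is attained at level $n$ if and only if
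$E^n_w=E^1_w$.
\item If $n\geq2$, then $(p+p^2)\omega_i$ is not attained, for any $\fg$ and
$i$. This remains so if $\Lambda_n$ is replaced by any finite abelian $p$-group.
\item In types $D$ and $E$, let $c$ be the trivalent vertex. Then $\omega_c$ is
not attained with $q\neq1$, and $\omega_c+p\omega_j$, $j\neq c$, is not attained
at all.
\end{enumerate}
Thus Conjecture 11.3 fails in types $D$ and $E$, and Conjecture 11.4 holds if
and only if $\fg$ is of type $A$ and $n=1$.
\end{thm}

The positive case, type $A$ with $n=1$, is due to \cite[\S11.3]{YZ21}. Part (4)
is a root-of-unity form of Drinfeld's observation \cite{Dr} that the adjoint
representation does not lift to the Yangian outside type $A$. We do not list all
attained weights in types $D$ and $E$.

Both obstructions can be removed. Against (3) we use a non-abelian $\Gamma$.
Against (4) we pass to the subalgebra of constant loops
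(Definition~\ref{def:const}), whose irreducible highest weight module we denote
by $L^{\mathrm c}_w(\gamma)$.

\begin{thm}[\S\ref{sec:heis}]\label{T3}
Let $\fg$ be of type $ADE$ and fix a height $h\geq3$. For all $n\geq1$ and
$w\in X^+$ there is a parameter $\gamma_{n,w}$ in height $h$, with
$\Gamma=\Z/p\times\Heis(\Z/p^{n-1})$, such that
\[
\ch L^{\mathrm c}_w(\gamma_{n,w})=E^n_w.
\]
In type $A$ we have $L^{\mathrm c}_w(\gamma_{n,w})=L_w(\gamma_{n,w})$. If
$n\geq2$ and $w=w'+pw''$ with $w'$ reduced, then
\[
L^{\mathrm c}_w(\gamma_{n,w})\cong L^{\mathrm c}_{w'}(\gamma_{1,w'})\boxtimes
L^{\mathrm c}_{w''}(\gamma_{n-1,w''})^{[1]},
\]
where $[1]$ multiplies the weights by $p$.
\end{thm}

The use of a group that becomes abelian in the projective framing group comes
from \cite{YZ26}, where it is credited to Fiebig. That paper also suggests
framing by a sum of representations of dimensions $p^j$. We add the passage to
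the fixed locus of the centre, which accommodates mixed weights, and the use of
$\Z/p^{n-1}$, which keeps the height independent of $n$. We work only over
fields of characteristic zero, so the transchromatic homomorphism of \cite{YZ26}
is not a consequence of our results.

\subsection{Why does the iteration stop?}
The algebras in Theorem~\ref{T3} are tensor products of their levels, and they
depend on $w$. One would prefer a single Hopf algebra with one simple module of
character $E^n_\lambda$ for each $\lambda$, and no others. This is impossible,
even in a much weaker form. Let $\mathcal W$ be the Weyl group.

\begin{thm}[\S\ref{sec:monoidal}]\label{T4}
Let $\fg$ be any simple Lie algebra and $2\leq n<\infty$. Let $\cC$ be a
$k$-linear abelian monoidal category over an algebraically closed field $k$ of
any characteristic. Assume that objects have finite length, that $\Hom$ spaces
are finite dimensional, and that $\otimes$ is bilinear and exact in each
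variable. Then there is no ring isomorphism $K_0(\cC)\cong\Z[X]^{\mathcal W}$
taking the classes of the simple objects onto
$\{E^n_\lambda\}_{\lambda\in X^+}$.
\end{thm}

No rigidity, braiding or fibre functor is assumed, so the theorem covers Hopf
algebras, quasi-Hopf algebras and bialgebras alike. Informally, the reason is
that a Frobenius twist always has quantum parameter $1$. It can be twisted
again only if $p=0$ in $k$, and in that case the twisting never stops.

\section{Preliminaries}
This section fixes the definitions and states the results that we quote.
Cohomology is taken in even degrees; the odd cohomology of the fixed loci of
quiver varieties vanishes in any case \cite[\S7.4]{Nak01}.

\subsection{Localization in Morava $E$-theory}\label{sec:loc}
Let $E$ be Morava $E$-theory of height $h$, with formal group law $F$, extended
equivariantly by the Borel construction. Let $A$ be a finite abelian $p$-group,
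$\F$ an algebraically closed field of characteristic zero, and
$\phi:E^0(BA)\to\F$ a ring homomorphism. For a character $a$ of $A$ put
$x_a=\phi(c_1(a))$. Call $\phi$ \emph{faithful} if $x_a\neq0$ for all $a\neq1$.
The $x_a$ are then distinct, since $c_1(a)-c_1(b)$ is a unit multiple of
$c_1(ab^{-1})$.

We use the following consequences of \cite[Theorem C]{HKR}. A faithful $\phi$
exists if $A$ is generated by $h$ elements. For such $\phi$ and a smooth
quasi-projective $A$-variety $Y$, restriction and the Chern character give a
ring isomorphism
\begin{equation}\label{eq:HKR}
\F\otimes_{E^0(BA)}E^0_A(Y)\cong H^*(Y^A;\F).
\end{equation}
An arbitrary $\phi$ comes from a faithful one for a subgroup $A'\subset A$, and
then \eqref{eq:HKR} holds with $Y^{A'}$ on the right. After restricting to this
subgroup, we may and do assume that $\phi$ is faithful.

Let $\mathcal L$ be a line bundle on $Y^A$ with ordinary first Chern class $\xi$.
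Under \eqref{eq:HKR} the class $c_1(\mathcal L\otimes a)$ becomes
\[
g_a(\xi)=x_a+_F\exp_F(\xi)=x_a+u_a\xi+\cdots,\qquad u_a\neq0.
\]
For a proper equivariant map $f:Y\to Y'$, the localization and Riemann--Roch
formulas identify $f_*$ with $f^A_*(\kappa_f\cdot-)$. Here $\kappa_f$ is the
invertible multiplicative class of $(TY-f^*TY')|_{Y^A}$ which assigns to a Chern
root $\xi$ of weight $a$ the series $1/g_a(\xi)$ if $a\neq1$, and $\xi/g_1(\xi)$
if $a=1$. The same statements hold for $\mu_\ell$-equivariant $K$-theory
specialized at $\epsilon\in\mu_\ell$, with
$g_a(\xi)=1-a(\epsilon)^{-1}e^{-\xi}$ \cite[\S5.11]{CG}.

\subsection{Nakajima quiver varieties}
Let $\Omega$ be the set of oriented edges of the Dynkin diagram. For $I$-graded
spaces write $\Hom_I(V,V')=\bigoplus_i\Hom(V_i,V'_i)$ and
$\Hom_\Omega(V,V')=\bigoplus_{(i\to j)\in\Omega}\Hom(V_i,V'_j)$. The variety
$\fM(v,w)$ is the quotient by $\GL(V)$, $\dim V=v$, of the set of triples
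\[
(B,\imath,\jmath)\in\Hom_\Omega(V,V)\oplus\Hom_I(W,V)\oplus\Hom_I(V,W)
\]
which satisfy the moment map equation and are stable. Stability means that
$\ker\jmath$ contains no nonzero $B$-stable graded subspace. (The opposite
convention amounts to replacing $W$ by its dual.) The group $\C^*$ scales all
three maps with weight one. Put $\fM(w)=\bigsqcup_v\fM(v,w)$, a finite union, and
let $\fL(w)$ be the fibre over $0$ of the projective map to the affine quotient.

The Hecke correspondence $\fP_i^{(k)}$ consists of the points of $\fM(w)$
together with a $B$-stable subspace $S\subset V$, containing the image of
$\imath$, such that $V/S$ has dimension $k$ and is concentrated at $i$. Both its
projections to $\fM(w)$ are proper \cite[\S5.3]{Nak01}. Let $\cV,\cS$ be the
tautological bundles. In equivariant $K$-theory,
\begin{equation}\label{eq:tangent}
\begin{split}
T\fM={}&q\big(\Hom_\Omega(\cV,\cV)+\Hom_I(W,\cV)+\Hom_I(\cV,W)\big)
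 -(1+q^2)\Hom_I(\cV,\cV),\\
T\fP_i^{(k)}={}&q\big(\Hom_\Omega(\cV,\cS)+\Hom_I(W,\cS)+\Hom_I(\cV,W)\big)
 -q^2\Hom_I(\cV,\cS)\\
&-\Hom_I(\cV,\cV)+\Hom_I(\cS,\cV/\cS).
\end{split}
\end{equation}
Indeed, for fixed $S$ the triple lies in the space in the first bracket of the
second formula, and the moment map takes values in $\Hom_I(V,S)$. An element of
$\Hom_I(S,V)$ annihilating the image of its differential commutes with $B$ and is
killed by $\jmath$, so it vanishes by stability. Thus the zero set is smooth, and
$\fP_i^{(k)}$ is its free quotient by the stabilizer of $S$. The first formula is
the case $k=0$.

\subsection{The quantum groups}\label{sec:def}
Fix a parameter $\gamma$, put $A=\Gamma/C$, and fix a faithful $\phi$. For each
character $\psi$ of $C$ choose $\rho_\psi\in\Irr\Gamma$ on which $C$ acts by
$\psi$, with $\rho_1=1$. The bundles $\cV_i^\psi=\Hom_C(\rho_\psi,\cV_i)$ on
$\fM(w)^C$ are $A$-equivariant.

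\begin{definition}\label{def:U}
Let $U_w(\gamma)$ be the algebra of operators on
$\F\otimes_{E^0(BA)}E^0_A(\fM(w)^C)$ generated by
\begin{enumerate}
\item the projectors onto the loci where the $\cV_i^\psi$ have given ranks;
\item multiplication by the Chern classes of the $\cV_i^\psi$;
\item convolution with the fundamental classes of the $(\fP_i^{(k)})^C$, in both
directions.
\end{enumerate}
Let $1_v$ be the projector belonging to $\fM(v,w)$. We give its image the weight
$w-\sum v_i\alpha_i$. The image of $1_0$ is a line, spanned by the vacuum $\vac$.
Let $L_w(\gamma)$ be the unique composition factor on which $1_0\neq0$.
\end{definition}

For $C=1$ this is the image of the algebra of \cite[Definition 5.3]{YZ21},
because $c(\cV/\cS)=c(\cV)/c(\cS)$. The module $L_w(\gamma)$ is the module
$L^n_w(\gamma,\F)$ of \cite[\S8.2]{YZ21}: restriction from $\GL_w\times\C^*$ to
$\Gamma$ is a module map preserving the vacuum. Since $1_0$ has rank one, this
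module is absolutely simple, so nothing is lost by taking $\F$ algebraically
closed.

\subsection{Quantum loop algebras}\label{sec:loop}
Let $\ell$ be odd. Suppose $\Gamma=\mu_\ell$, with $q$ its tautological
character, and let $w_{i,s}$ be the multiplicity of $q^s$ in $W_i$. Put
$P_i(u)=\prod_s(1-\epsilon^su)^{w_{i,s}}$. The restricted form has a triangular
decomposition $U_\epsilon(L\fg)=U^-U^0U^+$ \cite[\S6]{CP97}. We quote three
results, up to a common rescaling of $u$.

\smallskip\noindent
(N1) \cite[Theorem 9.4.1, \S12, \S13.4]{Nak01} The algebra $U_\epsilon(L\fg)$
acts on $H^*(\fM(w)^{\mu_\ell})$ through localized $K$-theory classes, with
weight projectors $1_v$. The subalgebra $U^0$ acts by polynomials in the exterior
powers of the $\cV_i$ and their duals, and the vacuum has Drinfeld polynomials
$\bP=(P_i)$. Let $\cB^\pm$ be the algebra of operators generated by $U^\pm$ and
the $1_v$. It is also generated by the $1_v$ and the convolutions, in the
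corresponding direction, with the classes
$\mathcal K^\pm\otimes g(\cV_i/\cS_i)$ on the $\fP_i^{(k)}$. Here $g$ runs over
all symmetric Laurent polynomials, and $\mathcal K^\pm$ is a fixed product of
determinants of tautological bundles and their inverses. (This is the
Hall--Littlewood formula for products of divided powers in \cite[\S12]{Nak01}.)

\smallskip\noindent
(N2) \cite[Proposition 13.3.1]{Nak01} Under the same convolution operators, the
standard module $H_*(\fL(w)^{\mu_\ell})$ is generated by the vacuum.

\smallskip\noindent
(CP) \cite[Theorems 9.1--9.3]{CP97} Write $P_i=P^0_i\cdot(1-u^\ell)^{m_i}$ with
$m_i$ maximal. Then
$L_\epsilon(\bP)\cong L_\epsilon(\bP^0)\otimes\Fr^*\overline L(m)$, and $\Fr^*$
multiplies weights by $\ell$. For $\ell=1$ we have $\bP^0=1$, and this is the
classical description of an evaluation module \cite[Theorem 2.5]{CP97}.

\section{Localization of the quantum groups}
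We describe $U_w(\gamma)$ in ordinary cohomology. The description involves
neither the height nor the formal group law.

\subsection{The fixed point subvariety}
Since $\GL(V)$ acts freely on stable triples, a point of $\fM(w)^\Gamma$
determines a $\Gamma$-module structure on $V$. The maps $B,\imath,\jmath$ are
then equivariant up to a twist by $q$. Hence $\fM(w)^\Gamma$ is a disjoint union
of open and closed pieces $\fM(V,W)$, indexed by isomorphism classes of
$I$-graded $\Gamma$-modules $V$. Let $1_V$ be the corresponding projectors, and
put $\cV_{i,\rho}=\Hom_\Gamma(\rho,\cV_i)$.

\begin{definition}
Let $\cT\subset H^*(\fM(w)^\Gamma;\F)$ be the subalgebra generated by the $1_V$
and the Chern classes of the $\cV_{i,\rho}$. Let $\cA(\gamma)$ be the algebra of
operators generated by $\cT$ and by convolution with the fundamental classes of
the $(\fP_i^{(k)})^\Gamma$, in both directions.
\end{definition}

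For an orbit $O=\{\rho\otimes q^s\}$, let $W_O$ be the $I$-graded
$\mu_\ell$-module with multiplicities $w_{O,i,s}$, and let $w_O$ be its dimension
vector. Write $\cA_O$ for the algebra attached to $\mu_\ell$ and $W_O$.

\begin{prop}\label{prop:product}
We have $\fM(w)^\Gamma\cong\prod_O\fM(w_O)^{\mu_\ell}$ and
$\cA(\gamma)\cong\bigotimes_O\cA_O$. A tensor product of vectors of weights
$\nu_O$ has weight $\sum_Od_O\nu_O$.
\end{prop}

\begin{proof}
By Schur's lemma, an equivariant triple is a collection of maps between the
multiplicity spaces of $\rho$ and $\rho\otimes q^{\pm1}$, with the same sign for
all $\rho$. Hence the triple and the moment map equation split according to the
orbits. The largest $B$-stable subspace of $\ker\jmath$ is a $\Gamma$-submodule,
so the stability condition splits too. Each orbit has $\ell$ elements, and its
part of the data is a point of $\fM(w_O)^{\mu_\ell}$. We have $w=\sum d_Ow_O$ and
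$v=\sum d_Ov_O$, which gives the statement on weights.

At a fixed point of $\fP_i^{(k)}$ the subspace $S$ is a submodule, so likewise
\[
(\fP_i^{(k)})^\Gamma=\bigsqcup_{\sum d_Ok_O=k}\ \prod_O(\fP_i^{(k_O)})^{\mu_\ell}.
\]
The K\"unneth formula gives $\cT=\bigotimes\cT_O$ and
$\cA(\gamma)\subset\bigotimes\cA_O$. Conversely, multiplying on both sides by
projectors $1_V$ isolates the terms with only one $k_O$ nonzero. These terms and
$\cT$ generate $\bigotimes\cA_O$.
\end{proof}

\subsection{Comparison of the generators}

\begin{prop}\label{prop:compare}
Under \eqref{eq:HKR} we have $U_w(\gamma)=\cA(\gamma)$.
\end{prop}

\begin{proof}
Step 1: the generators (1) and (2) of Definition~\ref{def:U} generate $\cT$.
Let $\cT'$ be the algebra that they generate. If $C$ acts on $\rho$ by $\psi$,
then the nonzero $A$-module $\Hom_C(\rho_\psi,\rho)$ contains a character $a$,
and $\rho\cong\rho_\psi\otimes a$. The weight $a$ part of $\cV_i^\psi$ on the
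fixed locus is $\cV_{i,\rho_\psi\otimes a}$; let $\xi_{a,r}$ be its Chern roots.
The monic Chern polynomial of $\cV_i^\psi$ on $\fM(V,W)$ is
\[
\prod_aQ_a(z),\qquad Q_a(z)=\prod_r\big(z-g_a(\xi_{a,r})\big).
\]
Thus $\cT'\subset\cT$. Modulo nilpotents, $Q_a$ is $z-x_a$ raised to the rank of
$\cV_{i,\rho_\psi\otimes a}$. As the $x_a$ are distinct, these reductions
determine $V$. So the $1_V$ are the primitive idempotents of the finite
dimensional commutative algebra $\cT'$. Hensel's lemma in the local ring
$1_V\cT'$, with its uniqueness statement, shows that each $Q_a$ has coefficients
in $\cT'$. Finally $g_a(\xi)-x_a$ is a formal coordinate, so these coefficients
generate all symmetric functions of the $\xi_{a,r}$. Hence $\cT'=\cT$.

Step 2: the correspondences. Let $H$ be a generator of type (3), and $H_0$ the
convolution with $(\fP_i^{(k)})^\Gamma$ in the same direction. By
\S\ref{sec:loc}, $H$ is convolution with an invertible class $\kappa$ on
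$(\fP_i^{(k)})^\Gamma$. This class is a multiplicative characteristic class of
the isotypic parts of $T\fP_i^{(k)}-T\fM$. By \eqref{eq:tangent}, those parts are
integer combinations of $\Hom$ bundles between multiplicity bundles of $\cV$,
$\cS$ and $W$. Therefore $\kappa$ and $\kappa^{-1}$ are sums of products of a
class in $\cT$ pulled back by one projection and a class in $\cT$ pulled back by
the other. The projection formula gives $H\in\cT H_0\cT$ and $H_0\in\cT H\cT$.
\end{proof}

\section{The Steinberg tensor product theorem}
It remains to treat a single orbit. At a root of unity, $U^0$ need not generate
all of $\cT$. We show that this does not affect the irreducible module.

\subsection{The cyclic case}
We keep the setting of \S\ref{sec:loop} and write $\cA=\cA(\gamma)$. Let $L$ be
the composition factor of the $\cA$-module $H^*(\fM(w)^{\mu_\ell})$ on which
$1_0\ne0$.

\begin{prop}\label{prop:cyclic}
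The image $\cB$ of $U_\epsilon(L\fg)$ is contained in $\cA$, and
$L\cong L_\epsilon(\bP)$ as a $U_\epsilon(L\fg)$-module.
\end{prop}

\begin{proof}
Apply the proof of Proposition~\ref{prop:compare} to $K$-theory, using (N1) and
the invertibility of $\mathcal K^\pm$. It shows that $\cT$ is generated by the
$1_v$ and the exterior powers of the $\cV_j$, and that $\cA$ is generated by
$\cB$ and $\cT$.

On $\fP_i^{(k)}$ we have $\cV_j=\cS_j+\cV_j/\cS_j$. The Whitney formula therefore
moves an exterior power of $\cV_j$ across a generator of $\cB^\pm$, in either
direction, at the cost of changing the symmetric polynomial $g$. Hence
$\cT\cB^\pm=\cB^\pm\cT$. Since $U^0$ acts through $\cT$, the triangular
decomposition shows that $\cB^-\cT\cB^+$ is stable under left multiplication by
both $\cB$ and $\cT$. Thus
\[
\cA=\cB^-\cT\cB^+.
\]
It follows that $L=\cA\vac=\cB^-\vac$, and that $1_0\cA=1_0\cB^+$. For
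$0\neq x\in L$ we then have $\vac\in1_0\cA x\subset\cB x$. So $L$ is simple over
$\cB$. Its Drinfeld polynomials are given by (N1).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:steinberg}
For every parameter $\gamma$ there is a homomorphism
$\bigotimes_OU_\epsilon(L\fg)\to U_w(\gamma)$, under which
\[
L_w(\gamma)\cong\mathop{\boxtimes}_O
\big(L_\epsilon(\bP^0_O)\otimes\Fr^*\overline L(m_O)\big).
\]
The weights of the factor indexed by $O$ are counted $d_O$ times.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:product} and \ref{prop:compare},
$U_w(\gamma)=\bigotimes_O\cA_O$. The external tensor product of the modules $L$
attached to the $\cA_O$ is a simple subquotient on which $1_0\neq0$. So it is
$L_w(\gamma)$. Now apply Proposition~\ref{prop:cyclic} and (CP) to each factor.
\end{proof}

\begin{definition}\label{def:const}
The \emph{subalgebra of constant loops} is the image of
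$\bigotimes_OU_\epsilon(\fg)$ in $U_w(\gamma)$. We let $L^{\mathrm c}_w(\gamma)$
be the composition factor of $L_w(\gamma)$ over this subalgebra that contains the
vacuum. Thus $L^{\mathrm c}_w(\gamma)=\boxtimes_OL_\epsilon(w_O)$.
\end{definition}

We now specialize to the parameters of \cite[Theorem 10.5]{YZ21}, with $w'=0$.
Let $\gamma''$ be a parameter for $\Lambda_{n-1}$, with framing $W''$ and
character $q''$. Let $\gamma$ be the parameter for $\Z/p\times\Lambda_{n-1}$ with
$W=\C[\Z/p]\boxtimes W''$ and $q=q_1\boxtimes q''$, where $q_1\neq1$.

\begin{corollary}\label{cor:power}
If $q''\neq1$, then $\ch L_{pw''}(\gamma)=(\ch L_{w''}(\gamma''))^p$.
\end{corollary}

\begin{proof}
Restriction to $\Lambda_{n-1}$ maps each $\langle q\rangle$-orbit bijectively
onto a $\langle q''\rangle$-orbit, preserving the multiplicities. Each
$\langle q''\rangle$-orbit arises exactly $p$ times.
\end{proof}

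This character is congruent modulo $p$ to $(\ch L_{w''}(\gamma''))^{[1]}$, the
value stated in \cite{YZ21}, but differs from it whenever $w''\neq0$. The
Frobenius of \cite[\S5]{YZ21} makes use of a cyclic permutation of the summands
of $W$, which does not lie in the image of $\gamma$. In \S\ref{sec:heis} such a
permutation is made part of the group.

\section{Characters of irreducible modules}
In this section we prove Theorems \ref{T2} and \ref{T3}.

\subsection{A lower bound, and type $A$}\label{sec:bound}
Let $\Gamma$ be abelian and $C=1$. All $d_O$ equal $1$. By
Theorem~\ref{thm:steinberg}, $\ch L_w(\gamma)$ is the character of a tensor
product of $U_\epsilon(\fg)$-modules whose highest weights add up to $w$. Hence
\begin{equation}\label{eq:lower}
\ch L_w(\gamma)\geq\ch L_\epsilon(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(1)--(3)]
(1) Here $\ell$ is $1$ or $p$, so the right side of \eqref{eq:lower} is $\chi(w)$
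or $E^1_w$, and $\chi(w)\geq E^1_w$. In \eqref{eq:En}, passing from $E^k_w$ to
$E^{k+1}_w$ replaces a factor $\chi(\lambda)^{[k]}$ by $(E^1_\lambda)^{[k]}$.
Thus $E^k_w\geq E^{k+1}_w$.

(2) Necessity follows from (1). For sufficiency we must find $\gamma$ with
$\ch L_w(\gamma)=E^1_w$, and we argue as in \cite[\S11.3]{YZ21}. The evaluation
homomorphism to the quantum group of $\mathfrak{gl}_{r+1}$ sends the two affine
Chevalley generators to root vectors times invertible Cartan monomials
\cite[Proposition 12.2.10]{CP94}. It therefore preserves the divided power forms,
and makes $L_\zeta(w)$ a simple $U_\zeta(L\fg)$-module. Its Drinfeld polynomials
are specializations of those of the generic evaluation module. By
\cite[Proposition 12.2.13]{CP94}, all their roots lie in $\zeta^\Z$ for a suitable
evaluation point. Let $W(w)$ be the $\Z/p$-module with the corresponding
multiplicities, take $q$ faithful on $\Z/p$, and pull back along a surjection
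$\Lambda_n\to\Z/p$. Proposition~\ref{prop:cyclic} gives $L_w(\gamma)=L_\zeta(w)$.

(3) Let $w=(p+p^2)\omega_i$. By \eqref{eq:En}, $w-r\alpha_i$ occurs in $E^n_w$
only for $r\in\{0,p,p^2,p+p^2\}$. If $\ell\leq p$, then $w-2p\alpha_i$ is a weight
of $L_\epsilon(w)$. If $\ell\geq p^2$, then $\ell\nmid p+p^2$, so $w-\alpha_i$ is
a weight of $L_\epsilon(w)$. In both cases \eqref{eq:lower} excludes equality.
\end{proof}

\subsection{Types $D$ and $E$}\label{sec:DE}

\begin{lemma}\label{lem:compact}
In the setting of Proposition~\ref{prop:cyclic}, suppose that
$\fM(v,w)^{\mu_\ell}\subset\fL(w)$. Then
$\dim1_vL=\dim H^*(\fM(v,w)^{\mu_\ell})$.
\end{lemma}

\begin{proof}
The $\cA$-module $M=H_*(\fL(w)^{\mu_\ell})$ maps to $H^*(\fM(w)^{\mu_\ell})$
preserving the vacuum, and is cyclic by (N2). So $L=M/M'$ for a submodule $M'$
with $1_0M'=0$. Consider the intersection pairing on $M$, taken in
$\fM(w)^{\mu_\ell}$. Every generator of $\cA$ has an adjoint in $\cA$. As $M'$ is
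orthogonal to $\vac$, it is orthogonal to $\cA\vac=M$. By hypothesis $1_vM$ is
the homology of a compact manifold, on which the pairing is nondegenerate. Hence
$1_vM'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(4)]
Let $w=\omega_c$ and $\ell=p$. Let $\beta=\sum v_i\alpha_i$ be the highest root
of the $D_4$ subdiagram centred at $c$. Then $\fM(v,w)$ is the minimal resolution
of $\C^2/Q_8$, where $Q_8$ is the quaternion group, and $\C^*$ acts by dilations
of $\C^2$ \cite{Kr}. The group acts on the line $W$ by scalars, and these act
trivially on $\fM(w)$. No element of $Q_8$ has an eigenvalue of order $p$, so the
origin is the only $\mu_p$-fixed point of $\C^2/Q_8$. Thus
Lemma~\ref{lem:compact} applies. The Euler characteristic of $\fM(v,w)^{\mu_p}$
equals that of $\fM(v,w)$, since both have the same $\C^*$-fixed locus. It is
$5$. So $\omega_c-\beta$ has multiplicity at least $5$ in $L_w(\gamma)$. Its
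multiplicity in $\chi(\omega_c)$ is that of the zero weight in the adjoint
representation of $D_4$, namely $4$. Since $E^n_{\omega_c}\le\chi(\omega_c)$,
this proves the first assertion.

Now suppose that $w=\omega_c+p\omega_j$ is attained by $\gamma$. By part (1),
\[
\ch L_w(\gamma)=E^1_w=E^1_{\omega_c}\,\chi(\omega_j)^{[1]},
\]
in which $w-\alpha_j$ does not occur. By \eqref{eq:lower} this forces $\ell=p$.
It also forces $P^0_{O,j}=1$ for every $O$. Indeed, otherwise the rational
function $P^0_{O,j}(\epsilon^{-2}u)/P^0_{O,j}(u)$ is not constant. Then some
commutator $[e_{j,r},f_{j,s}]$ of Drinfeld generators is nonzero on the highest
weight vector of $L_\epsilon(\bP^0_O)$, and $w-\alpha_j$ occurs.
Theorem~\ref{T1} now gives
$\ch L_w(\gamma)=\ch L_\epsilon(\bP^0)\,\chi(\omega_j)^{[1]}$, with $\bP^0$ of
degree $\omega_c$. Cancelling in the domain $\Z[X]$ yields
$\ch L_\epsilon(\bP^0)=E^1_{\omega_c}$, contrary to the first assertion.
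\end{proof}

\subsection{Mixed weights in height three}\label{sec:heis}
Let $\Heis(R)$ be the group of upper unitriangular $3\times3$ matrices over $R$.
Put $\Gamma=\Z/p\times\Heis(\Z/p^{n-1})$. Let $C$ be the centre of the second
factor, and $q$ a faithful character of the first. Then $\langle q\rangle$ acts
freely on $\Irr\Gamma$. The group $\Gamma/C=\Z/p\times(\Z/p^{n-1})^2$ is
generated by three elements, so a faithful $\phi$ exists in every height
$h\geq3$.

For $0\leq j\leq n-1$, let $\rho_j$ be the representation on $\C[\Z/p^j]$ in
which the two standard generators of $\Heis(\Z/p^{n-1})$ act by translation and
by multiplication by a faithful character. It is irreducible of dimension $p^j$.
For each $\lambda\in X^+$ fix an $I$-graded $\Z/p$-module $W(\lambda)$ of
dimension $\lambda$. In type $A$ take the one from \S\ref{sec:bound}; in the
other types any choice will do. Write
\[
w=\sum_{j=0}^{n-1}p^jw^{(j)},\qquad w^{(j)}\text{ reduced for }j<n-1,\quad
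w^{(n-1)}\in X^+,
\]
and define $\gamma_{n,w}$ by the framing
$W=\bigoplus_jW(w^{(j)})\boxtimes\rho_j$. The underlying variety is
$\fM(w)^C=\prod_j\fM(p^jw^{(j)})$.

\begin{proof}[Proof of Theorem \ref{T3}]
The orbits $O_j$ of the $\rho_j$ are distinct, with $d_{O_j}=p^j$ and
$w_{O_j}=w^{(j)}$. All other orbits have $w_O=0$. Hence
$L^{\mathrm c}_w(\gamma_{n,w})=\boxtimes_jL_\zeta(w^{(j)})$ has character
$\prod_j(E^1_{w^{(j)}})^{[j]}$. Applying Lusztig's tensor product theorem to the
last factor gives \eqref{eq:En}. In type $A$ the factor of $L_w(\gamma_{n,w})$
indexed by $O_j$ is already $L_\zeta(w^{(j)})$.

Finally, let $w=w'+pw''$. The data $W_{O_j}$ for $j\geq1$ are those of
$\gamma_{n-1,w''}$, with each $d_O$ multiplied by $p$. Propositions
\ref{prop:product} and \ref{prop:compare} therefore give
\[
U_w(\gamma_{n,w})\cong U_{w'}(\gamma_{1,w'})\otimes U_{w''}(\gamma_{n-1,w''}).
\]
This isomorphism respects constant loops and multiplies the weights of the second
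factor by $p$. The last assertion follows.
\end{proof}

\section{The obstruction to a monoidal structure}\label{sec:monoidal}
This section proves Theorem~\ref{T4}. It is independent of the previous ones,
and the letters $V,U,e$ get new meanings. The idea of extracting Hecke relations
from fusion rules goes back to Kazhdan and Wenzl \cite{KW}, who worked with rigid
semisimple categories. Here Lemma~\ref{lem:central} takes the place of rigidity.

Suppose that $\cC$ admits an isomorphism as in the theorem, and let $L(\lambda)$
be the simple object with class $E^n_\lambda$. We suppress associativity
constraints.

\subsection{Reduction to rank one}
Fix a short simple root $\alpha$ and its fundamental weight $\omega$. Let
$\cC_m$ be the Serre subcategory generated by the $L(\lambda)$ with
$\lambda\leq m\omega$. Let $\cC'_m\subset\cC_m$ be generated by those with
$m\omega-\lambda\notin\N\alpha$. Every composition factor $L(\nu)$ of
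$L(\lambda)\otimes L(\mu)$ has $\nu\leq\lambda+\mu$. So the tensor product
descends to a biexact monoidal structure on
\[
\cD=\bigoplus_{m\geq0}\cC_m/\cC'_m.
\]
All objects below are homogeneous for this grading. The simple objects of degree
$m$ are the $L(m\omega-r\alpha)$ with $0\leq2r\leq m$, and their endomorphism
rings are $k$.

If an object of degree $m$ has class $\sum\xi_\mu e^\mu$, call
$\sum_r\xi_{m\omega-r\alpha}z^{m-2r}$ its \emph{character}. This is well defined
on $\cD$, additive and multiplicative. The $\alpha$-string through the highest
weight of $\chi(\lambda)$ is a Weyl character of $\mathfrak{sl}_2$. The same
holds for $E^1_\lambda$ when $\lambda$ is reduced. So by \eqref{eq:En}, the
character of $L(m\omega-r\alpha)$ is Lusztig's $E^n_{m-2r}$ for
$\mathfrak{sl}_2$; we call these characters \emph{simple}. Consequently:
\begin{itemize}
\item an object with simple character is simple, and is determined up to
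isomorphism by its degree and character;
\item a tensor product of nonzero objects is nonzero.
\end{itemize}
The opposite category $\cD^{\mathrm{op}}$, with arrows reversed, has the same
properties.

For $0\leq j\leq n$, a \emph{vector of level $j$} is an object $V$, of any
degree, with character $z^{p^j}+z^{-p^j}$. When $j$ is understood, put
$\chi_a=\sum_{r=0}^az^{p^j(a-2r)}$. We read off the following from \eqref{eq:En}.
\begin{itemize}
\item $\chi_a$ is simple if $a<p$, and for all $a$ if $j=n$.
\item If $j<n$ and $u=z^{p^{j+1}}+z^{-p^{j+1}}$, then $\chi_p=u+\chi_{p-2}$. The
characters $u$, $u\chi_1$, $u^2-1$ and $(u^2-1)\chi_1$ are simple.
\end{itemize}
In particular $V\otimes V$ has two composition factors, with characters $\chi_2$
and $1$. We call $V$ \emph{split} if $V\otimes V$ is their direct sum.

\subsection{Symmetric powers}

\begin{lemma}\label{lem:central}
Let $V$ be an object and $N\subset V^{\otimes m}$ a subobject with
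$V\otimes N\subset N\otimes V$ inside $V^{\otimes(m+1)}$. Then $N=0$ or
$N=V^{\otimes m}$.
\end{lemma}

\begin{proof}
Iterating the inclusion gives $V^{\otimes m}\otimes N\subset N\otimes V^{\otimes m}$.
So the image of $V^{\otimes m}\otimes N$ in
$(V^{\otimes m}/N)\otimes V^{\otimes m}$ is zero. This image is
$(V^{\otimes m}/N)\otimes N$.
\end{proof}

In the rest of this subsection, $V$ is a vector such that $V\otimes V$ has a
subobject $D$ of character $1$.

\begin{lemma}\label{lem:koszul}
Let $J=\bigoplus J_m$ be a two-sided ideal of $\bigoplus V^{\otimes m}$
containing $D$, and put $Y_m=V^{\otimes m}/J_m$. Let $m\geq3$. Suppose that
$J_m=J_{m-1}\otimes V+V^{\otimes(m-2)}\otimes D$, that $Y_{m-2}$ is simple, and
that $Y_{m-1}\neq0$. Then the sequence
\[
0\to Y_{m-2}\otimes D\to Y_{m-1}\otimes V\to Y_m\to0
\]
is exact.
\end{lemma}

\begin{proof}
Right exactness is the hypothesis on $J_m$. The object $Y_{m-2}\otimes D$ is
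simple, so the first map is injective or zero. If it is zero, then
$V\otimes J_{m-1}\subset J_m=J_{m-1}\otimes V$. This contradicts
Lemma~\ref{lem:central}.
\end{proof}

Let $\bigoplus N_m$ be the ideal generated by $D$, and let $K=\bigoplus K_m$ be
the quotient algebra.

\begin{lemma}\label{lem:K}
For $m\leq p$ the object $K_m$ has character $\chi_m$. If $j<n$, then no
subobject or quotient of $V^{\otimes p}$ has character $u$, and $K_p$ has a
subobject $U$ of character $u$.
\end{lemma}

\begin{proof}
The first claim follows by induction from Lemma~\ref{lem:koszul}, since
$\chi_m=\chi_{m-1}\chi_1-\chi_{m-2}$. Suppose that $N\subset V^{\otimes p}$ has
character $u$. Then $N\otimes V$ and $V\otimes N$ are simple subobjects of
$V^{\otimes(p+1)}$ of character $u\chi_1$. That composition factor occurs only
once, since it contains the highest weight. So the two subobjects coincide,
contrary to Lemma~\ref{lem:central}. The same argument in $\cD^{\mathrm{op}}$
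excludes quotients. Finally, $K_p$ has length two, and its factor of character
$u$ is not a quotient. It is therefore a subobject.
\end{proof}

\begin{lemma}\label{lem:split}
The category $\cD$ contains a split vector of level $0$.
\end{lemma}

\begin{proof}
Let $V=L(\omega)$. The assertion is unchanged on passing to $\cD^{\mathrm{op}}$,
so we may assume that $V\otimes V$ has a subobject $D$ of character $1$. Take
$U\subset K_p$ as in Lemma~\ref{lem:K}.

The factor of character $u\chi_1$ occurs once in $V^{\otimes(p+1)}$ and not in
$N_{p+1}$. Hence the multiplication maps $U\otimes V\to K_{p+1}$ and
$V\otimes U\to K_{p+1}$ are injective and have the same image. So $U\cdot K$ is a
two-sided ideal. Put $Y=K/U\cdot K$. The hypothesis on $J_m$ in
Lemma~\ref{lem:koszul} holds for this quotient when $m>p$. The objects $Y_{p-1}$
and $Y_p$ have characters $\chi_{p-1}$ and $\chi_{p-2}$. By induction, $Y_m$ has
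character $\chi_{2p-2-m}$ for $p-1\leq m\leq2p-2$.

Thus $V'=Y_{2p-3}$ is a vector of level $0$, isomorphic to $D'\otimes V$ with
$D'=D^{\otimes(p-2)}$. The object $V'\otimes V\cong D'\otimes V\otimes V$ has the
subobject $D'\otimes D$ and the quotient $Y_{2p-2}$. Both have character $1$, a
factor which occurs only once. So $V'\otimes V$ is a direct sum of two simple
objects. We have $V\otimes D'\cong D'\otimes V$, by comparing degrees and
characters. Therefore $V'\otimes V'\cong D'\otimes V'\otimes V$, and $V'$ is
split.
\end{proof}

\subsection{The Temperley--Lieb parameter}
Let $V$ be a split vector of level $j$. Let $e$ be the projector of $V\otimes V$
onto its summand $D$ of character $1$, and write $e_a$ for $e$ acting in
positions $a,a+1$. Since $D\otimes V$ and $V\otimes D$ are simple, we have
$e_1e_2e_1=\beta e_1$ and $e_2e_1e_2=\beta'e_2$ with $\beta,\beta'\in k$.
Evaluating $e_1e_2e_1e_2e_1$ and $e_2e_1e_2e_1e_2$ in two ways gives
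$\beta^2=\beta\beta'=\beta'^2$. So $\beta'=\beta$; denote this scalar by
$\beta(V)$. Also $e_1\neq e_2$, by Lemma~\ref{lem:central}. For $\sigma=1-se$ with
$s\in k$, expansion gives
\begin{equation}\label{eq:braid}
\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=s(s-1-\beta s^2)(e_1-e_2).
\end{equation}

We have $N_m=\sum_a\operatorname{im}e_a$. Put
$K'_m=\bigcap_a\ker e_a\subset V^{\otimes m}$; this is the object $K_m$ formed in
$\cD^{\mathrm{op}}$. Define $\Delta_m\in k$ by $\Delta_0=0$, $\Delta_1=1$ and
$\Delta_{m+1}=\Delta_m-\beta\Delta_{m-1}$.

\begin{lemma}\label{lem:delta}
We have $\Delta_p=0$ if $j<n$, and $\Delta_p\neq0$ if $j=n$.
\end{lemma}

\begin{proof}
As long as $\Delta_1,\dots,\Delta_r$ are nonzero, Wenzl's recursion \cite{We}
\[
f_0=f_1=1,\qquad f_r=f_{r-1}-(\Delta_{r-1}/\Delta_r)f_{r-1}e_{r-1}f_{r-1}
\]
defines idempotents $f_r$ on $V^{\otimes r}$. They satisfy $e_af_r=f_re_a=0$ for
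$a<r$, and
\[
e_rf_re_r=(\Delta_{r+1}/\Delta_r)f_{r-1}e_r .
\]
Since $1-f_r$ is a combination of nonempty words in the $e_a$, the idempotent
$f_r$ has kernel $N_r$ and image $K'_r\cong K_r$.

Suppose that $m\leq p$ is the first positive index with $\Delta_m=0$; then
$m\geq3$. The map $K_{m-2}\otimes D\to K_{m-1}\otimes V$ induced by
$f_{m-1}e_{m-1}$ has cokernel $K_m$. The map in the other direction induced by
$e_{m-1}f_{m-1}$ is surjective, by Lemma~\ref{lem:koszul} in $\cD^{\mathrm{op}}$.
Their composite on $K_{m-2}\otimes D$ is the scalar $\Delta_m/\Delta_{m-1}=0$. So
$K_m$ has a quotient of character $\chi_{m-2}$, and $\chi_m$ is not simple. This
forces $m=p$ and $j<n$.

Conversely, suppose that $j<n$ and that $\Delta_1,\dots,\Delta_p$ are all
nonzero. Then $K_p$ is a direct summand of $V^{\otimes p}$, so $U$ is a subobject
of $V^{\otimes p}$. This contradicts Lemma~\ref{lem:K}.
\end{proof}

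\subsection{The Frobenius twist is classical}

\begin{prop}\label{prop:twist}
Let $V$ be a split vector of level $j<n$. Then $\operatorname{char}k\neq2$, and
there is a split vector $U$ of level $j+1$ with $\beta(U)=1/4$.
\end{prop}

\begin{proof}
Step 1: the object $U$. The factor of character $u$ occurs in $K'_p$ and not in
$N_p$, so it occurs in the image of $K'_p\to K_p$. This map is not an
isomorphism, for otherwise $K'_p\subset V^{\otimes p}$ would have a subobject of
character $u$. Both objects have length two. So the image
\[
U=K'_p/(K'_p\cap N_p)
\]
has character $u$, and is a vector of level $j+1$.

Step 2: a braiding. If $\beta(V)=0$, then $\Delta_m=1$ for all $m\geq1$, contrary
to Lemma~\ref{lem:delta}. So we can choose $s\neq0,1$ with
$\beta(V)s^2-s+1=0$. By \eqref{eq:braid}, $\sigma=1-se$ defines an action of the
braid group on each $V^{\otimes m}$. Let
$c_{a,b}:V^{\otimes a}\otimes V^{\otimes b}\to V^{\otimes b}\otimes V^{\otimes a}$
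be the positive braid that exchanges the two blocks. It intertwines
$\sigma_r\otimes1$ with $1\otimes\sigma_r$, and $1\otimes\sigma_r$ with
$\sigma_r\otimes1$. The same then holds for the $e_r$. The subquotient $U$ is
formed from kernels and images of the $e_r$ by sums and intersections, and
$\otimes$ is exact. Hence the $c_{a,b}$ induce isomorphisms
$c_{Y,Y'}:Y\otimes Y'\to Y'\otimes Y$ whenever $Y,Y'$ are tensor products of
copies of $V$ and $U$. These inherit the hexagon identities and the braid
relation. Put $R=c_{U,U}$.

Step 3: $R^2$ is a scalar. The object $U\otimes V$ is simple, so
$c_{V,U}c_{U,V}$ is a scalar. By the hexagon identities, so is
$c_{V^{\otimes p},U}\,c_{U,V^{\otimes p}}$. This map induces $R^2$ on the
subquotient $U\otimes U$.

Step 4: $R$ is not a scalar. Let $N\subset U\otimes U$ be a simple subobject. The
object $U\otimes U\otimes V$ has two non-isomorphic composition factors, with
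characters $(u^2-1)\chi_1$ and $\chi_1$. So $c_{U\otimes U,V}$ must carry
$N\otimes V$ onto $V\otimes N$. By iteration, $c_{U\otimes U,V^{\otimes p}}$
carries $N\otimes V^{\otimes p}$ onto $V^{\otimes p}\otimes N$. For $Y=K'_p$ and
$Y=K'_p\cap N_p$, it then carries
\[
N\otimes Y=(N\otimes V^{\otimes p})\cap(U\otimes U\otimes Y)
\]
onto $Y\otimes N$. Passing to the quotient, $c_{U\otimes U,U}=R_1R_2$ carries
$N\otimes U$ onto $U\otimes N$. If $R$ were a scalar, we would have
$N\otimes U=U\otimes N$, contrary to Lemma~\ref{lem:central}.

Step 5: conclusion. The object $U\otimes U$ has two non-isomorphic composition
factors and a non-scalar endomorphism. It therefore splits, and $R$ acts on the
two summands by distinct scalars. These have equal squares by Step 3. Hence
$\operatorname{char}k\neq2$, and $R$ is a nonzero multiple of $1-2e$, where $e$
is now the projector attached to $U$. Since $R$ satisfies the braid relation,
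\eqref{eq:braid} with $s=2$ gives $\beta(U)=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma~\ref{lem:split} and Proposition~\ref{prop:twist}, there is a split
vector with $\beta=1/4$ at each level $1,\dots,n$. For $\beta=1/4$ the recursion
gives $\Delta_m=m/2^{m-1}$. Lemma~\ref{lem:delta} at level $1<n$ shows that $p=0$
in $k$. The same lemma at level $n$ shows that $p\neq0$ in $k$. This is a
contradiction.
\end{proof}

\begin{thebibliography}{Nak01}

\bibitem[An]{An} I.~Angiono, \emph{A quantum version of the algebra of
distributions of $\mathrm{SL}_2$}, arXiv:1607.04869.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[CP94]{CP94} V.~Chari and A.~Pressley, \emph{A guide to quantum groups},
Cambridge University Press, 1994.

\bibitem[CP97]{CP97} V.~Chari and A.~Pressley, \emph{Quantum affine algebras at
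roots of unity}, Represent. Theory \textbf{1} (1997), 280--328.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter
equation}, Soviet Math. Dokl. \textbf{32} (1985), 254--258.

\bibitem[HKR]{HKR} M.~Hopkins, N.~Kuhn and D.~Ravenel, \emph{Generalized group
characters and complex oriented cohomology theories}, J. Amer. Math. Soc.
\textbf{13} (2000), 553--594.

\bibitem[KW]{KW} D.~Kazhdan and H.~Wenzl, \emph{Reconstructing monoidal
categories}, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 111--136.

\bibitem[Kr]{Kr} P.~Kronheimer, \emph{The construction of ALE spaces as
hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem[Lu89]{Lu89} G.~Lusztig, \emph{Modular representations and quantum
groups}, Contemp. Math. \textbf{82} (1989), 59--77.

\bibitem[Lu15]{Lu15} G.~Lusztig, \emph{On the character of certain irreducible
modular representations}, Represent. Theory \textbf{19} (2015), 3--8.

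\bibitem[Nak01]{Nak01} H.~Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14}
(2001), 145--238.

\bibitem[We]{We} H.~Wenzl, \emph{On sequences of projections}, C. R. Math. Rep.
Acad. Sci. Canada \textbf{9} (1987), 5--9.

\bibitem[YZ21]{YZ21} Y.~Yang and G.~Zhao, \emph{Frobenii on Morava
$E$-theoretical quantum groups}, arXiv:2105.14681.

\bibitem[YZ26]{YZ26} Y.~Yang and G.~Zhao, \emph{Atiyah--Bott localization in
oriented cohomology theories and an application in representation theory},
arXiv:2612.39878.

\end{thebibliography}
\end{document}
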